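\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The exact semi-degree threshold for\\ arbitrary Hamiltonian $H$-linked digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $H$ be a digraph with $h$ vertices, $k\geq2$ arcs and no isolated vertex. A digraph of order $n$ is arbitrary Hamiltonian $H$-linked if it has a spanning subdivision of $H$ for every choice of the branch vertices and every feasible choice of path lengths, all at least $4$. Cheng, Wang and Yan showed that minimum semi-degree $n/2+k$ forces this property when $n$ is large in terms of $k$.

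We determine the exact threshold for every $H$. It equals $\lceil(n+\lambda(H))/2\rceil$, where $\lambda(H)$ is an explicit function of the degrees of $H$ that lies between $k$ and $2k$ and equals $2k$ only for matchings. This holds for $n\geq Ck$, with $C$ an absolute constant, provided that $n>66k^2$ or $k\geq1.01h$. For all $n\geq Ck$ it suffices to add a term of order $k^2/n$, and such a term is necessary when $H$ is a disjoint union of directed paths and cycles. For undirected graphs we show that minimum degree $n/2+k$ suffices whenever $n\geq Ck$. This proves a conjecture of Wang, for cycles of length at least $5$, in a linear range.
\end{abstract}

\section{Introduction}

Throughout, $H$ is a digraph with $h$ vertices, arcs $e_1,\ldots,e_k$ and no isolated vertex. It may have loops and parallel arcs. The host digraph $D$ has neither, although it may contain $2$-cycles. Its \emph{minimum semi-degree} $\delta^0(D)$ is the smallest of all its in- and out-degrees. Given an injection $f:V(H)\to V(D)$, an \emph{$H$-subdivision extending $f$} consists of a directed path from $f(u)$ to $f(v)$ for each arc $uv$ of $H$ (a directed cycle if $u=v$), such that the interiors of these paths avoid $f(V(H))$ and each other. If every $f$ extends, then $D$ is \emph{$H$-linked}.

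Let $D$ have order $n$. Call a sequence $\mathcal N=(n_1,\ldots,n_k)$ of integers \emph{admissible} if $n_j\geq4$ for all $j$ and $\sum_j(n_j-1)=n-h$. A \emph{Hamiltonian $(\mathcal NH)$-subdivision} is a spanning $H$-subdivision in which $e_j$ is replaced by a path with $n_j$ arcs. Following \cite{CWY}, we call $D$ \emph{arbitrary Hamiltonian $H$-linked} if every $f$ extends to a Hamiltonian $(\mathcal NH)$-subdivision for every admissible $\mathcal N$. We use the same terms for undirected graphs.

When the lengths are not prescribed, the degree thresholds for being $H$-linked are known for every $H$; see Gould, Kostochka and Yu \cite{GKY} for graphs and Ferrara, Jacobson and Pfender \cite{FJP} for digraphs. K\"uhn, Osthus and Young \cite{KOY} treated spanning subdivisions of directed cycles and matchings. For spanning subdivisions with prescribed lengths in large graphs, Gould, Magnant and Salehi Nowbandegani \cite{GMN} gave sharp conditions when $H$ is a cycle. Coll, Magnant and Salehi Nowbandegani \cite{Coll} showed that degree sum $n+2k-1$ for non-adjacent pairs suffices for any fixed $H$ if all lengths are large.

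The closest result to ours is due to Cheng, Wang and Yan \cite{CWY}. They proved that $\delta^0(D)\geq n/2+k$ makes $D$ arbitrary Hamiltonian $H$-linked when $n\geq C_0(k)$, and they showed sharpness when $H$ is a matching. They also allowed $n\geq C_0(\alpha,\beta)k$ for those $\mathcal N$ with $\sum_{n_j<\alpha n}n_j\leq\beta n$, where $\alpha$ and $\beta$ are small. Wang, Wei and Yan \cite{WWY} later proved a version for robust outexpanders, in which most vertices lie on paths of at least logarithmic length. With the branch vertices left free, Wang and Wei studied prescribed lengths for fixed $H$ in \cite{WW2}. In \cite{WW1} they answered a question of Pavez-Sign\'e \cite{Pavez} by finding paths of nearly equal lengths when $\delta^0(D)\geq(1/2+\eps)n$ and $n\geq C_0(\eps)k$.

We find the exact threshold for each $H$, and we treat all admissible lengths when $k$ is linear in $n$. Let $d_1^+\geq\cdots\geq d_h^+$ and $d_1^-\geq\cdots\geq d_h^-$ be the out-degrees and the in-degrees of $H$, \emph{sorted separately}. Writing $x_+=\max\{x,0\}$, put
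\[
\sigma(H)=\sum_{i=1}^h(d_i^++d_i^--2)_+,\qquad \lambda(H)=h+(\sigma(H)-1)_+ .
\]

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following hold for every digraph $H$ with $h$ vertices, $k$ arcs and no isolated vertex, and every $n\geq Ck$.
\begin{itemize}
\item[(i)] Every digraph $D$ of order $n$ with
\[
\delta^0(D)\geq\tfrac12\bigl(n+\lambda(H)+\lfloor66k^2/n\rfloor\bigr)
\]
is arbitrary Hamiltonian $H$-linked.
\item[(ii)] Suppose that $k\geq2$, and that $n>66k^2$ or $k\geq1.01h$. Then the least minimum semi-degree that forces a digraph of order $n$ to be arbitrary Hamiltonian $H$-linked is exactly $\lceil(n+\lambda(H))/2\rceil$.
\end{itemize}
\end{theorem}

We always have $k\leq\lambda(H)\leq2k$, and $\lambda(H)=2k$ only if $H$ is a matching. For a directed cycle, $\lambda(H)=k$. Theorem \ref{main} comes from a statement about a single sequence $\mathcal N$, which uses one more parameter:
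\[
\omega(H)=\sum_{i=1}^h\bigl((d_i^+-1)_++(d_i^--1)_+\bigr).
\]

\begin{theorem}\label{general}
There is an absolute constant $C$ with the following property. Let $H$ be as above, let $n\geq Ck$, and let $\mathcal N$ be admissible. Let $\kappa\geq0$ be the least integer such that the $\kappa+1$ largest terms of $\mathcal N$ have sum at least $65k$. If $D$ has order $n$ and
\[
\delta^0(D)\geq\tfrac12\Bigl(n+h+\max\bigl\{\sigma(H)-1,\ \lfloor\omega(H)/2\rfloor+\kappa\bigr\}\Bigr),
\]
then every injection $f:V(H)\to V(D)$ extends to a Hamiltonian $(\mathcal NH)$-subdivision.
\end{theorem}

Let us deduce the upper bounds in Theorem \ref{main}. Let $p$ and $p_2$ count the vertices of $H$ with out-degree at least $1$ and at least $2$, and define $q$ and $q_2$ in the same way for in-degrees. If $p\geq q$, then $\sum_i\min\{d_i^++d_i^-,2\}=p+\max\{q,p_2\}$, and the case $q\geq p$ is symmetric. Hence
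\begin{equation}\label{formula}
\omega=2k-p-q,\qquad \sigma=2k-\max\{p+q,\ p+p_2,\ q+q_2\}.
\end{equation}
Now $p+p_2\leq k$ and $q+q_2\leq k$, so $\omega-\sigma\leq\max\{p_2,q_2\}\leq k/2$. It follows that
\begin{equation}\label{compare}
\sigma\geq k\ \text{ whenever }\sigma\neq\omega,\qquad\text{and}\qquad 2\omega/3\leq\sigma\leq\omega .
\end{equation}
In particular $\lfloor\omega/2\rfloor\leq(\sigma-1)_+$. The $i$ largest terms of $\mathcal N$ have sum at least $i(n-k)/k$, so $\kappa\leq\lfloor66k^2/n\rfloor$. This gives (i), and also the upper bound in (ii) when $n>66k^2$ or $\kappa=0$. If $k\geq1.01h$ and $\kappa\geq1$, then $\omega\geq2k-2h\geq k/51$. For large $C$ we get $\kappa+1\leq132k/C\leq\omega/6\leq\sigma-\omega/2$, so the maximum in Theorem \ref{general} is $\sigma-1$, as required.

Note that $\kappa=0$ as soon as one path has length at least $65k$. The condition on $\mathcal N$ in \cite{CWY} provides a path of length at least $\alpha n$, so Theorem \ref{general} contains both main theorems of \cite{CWY}.

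The next two remarks prove the lower bound in Theorem \ref{main}(ii), and the third shows that the term $k^2/n$ is needed. In each of them we identify $V(H)$ with a set of vertices of the complete digraph of order $n\geq Ck$, put $N=n-h$, and delete some arcs.

\medskip
\noindent\emph{Remark 1.} Let $r$ be the number of indices $i$ with $d_i^++d_i^->2$. Let $F^+$ consist of $r$ vertices of largest out-degree in $H$, and $F^-$ of $r$ vertices of largest in-degree. Take a set $X$ of $\lceil(N-\sigma)/2\rceil-r+1$ vertices outside $V(H)$. Delete the arcs inside $X$, from $F^+$ to $X$, and from $X$ to $F^-$. The resulting digraph has minimum semi-degree
\[
n-|X|-r=\lfloor(n+h+\sigma)/2\rfloor-1 .
\]
For $e_j=uv$ let $t_j=|\{u\}\cap F^+|+|\{v\}\cap F^-|$, so that $\sum_jt_j=\sigma+2r$. The path replacing $e_j$ has at most $\lceil(n_j-1-t_j)/2\rceil$ vertices in $X$. Choose $\mathcal N$ with $n_j-1-t_j$ even for all $j\geq2$. Then the paths cover at most $\lceil(N-\sigma-2r)/2\rceil<|X|$ vertices of $X$. This gives the lower bound unless $\sigma=0$ and $N$ is odd.

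\medskip
\noindent\emph{Remark 2.} Let $N$ be odd, $k\geq2$ and $e_1=uv$. Split the vertices outside $V(H)$ into sets $X$ and $Y$ with $|X|=|Y|+1$. Delete the arcs inside $X$, inside $Y$, from $u$ to $Y$, and from $Y$ to $v$. The minimum semi-degree is $(n+h-1)/2$. The interior of a path replacing $e_1$ starts and ends in $X$ and alternates between $X$ and $Y$. So no $\mathcal N$ with $n_1$ odd can be realised. This settles the remaining case.

\medskip
\noindent\emph{Remark 3.} Let $H$ be a disjoint union of directed paths and cycles. Then $\lambda(H)=h$, and $H$ has $k$ distinct tails and $k$ distinct heads. Let $g\equiv N\pmod2$ satisfy $0\leq g\leq k^2/n-2$. Split the vertices outside $V(H)$ into sets $X,Y,Z$ with
\[
|Y|=(N-g-2)/2,\qquad |X|=|Y|-k,\qquad |Z|=k+g+2 .
\]
Delete all arcs between $X$ and $Y$, from the tails to $Y$, and from $Y$ to the heads. The minimum semi-degree is $n-1-|Y|=(n+h+g)/2$. Take the $n_j$ as equal as possible. A subdivision path that meets $Y$ contains at least two vertices of $Z$, and hence fewer than $N/k-1$ vertices of $Y$. So the number of covered vertices of $Y$ is less than
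\[
\frac{k+g+2}2\Bigl(\frac Nk-1\Bigr)=|Y|+\frac12\Bigl(\frac{(g+2)N}k-k\Bigr)\leq|Y| .
\]
Thus the term $k^2/n$ in (i) and the quadratic bound on $n$ in (ii) are optimal up to constant factors. Taking $H$ to be a matching, we see that \emph{$\delta^0(D)\geq n/2+k$ is not sufficient when $Ck\leq n\leq k^2/3$}. So the condition on $\mathcal N$ in \cite{CWY} cannot simply be dropped.

\medskip
In undirected graphs only the vertices of degree two in $H$ can cause this effect. For a multigraph $H$ with $h$ vertices put $\omega(H)=\sum_v(d_H(v)-2)_+$ and $\lambda(H)=h+(\omega(H)-1)_+$.

\begin{theorem}\label{graphs}
There is an absolute constant $C$ with the following property. Let $H$ be a multigraph with $k$ edges, no isolated vertex and $h_2$ vertices of degree two. Then every graph $G$ of order $n\geq Ck$ with
\[
\delta(G)\geq\tfrac12\bigl(n+\lambda(H)+\lfloor70kh_2/n\rfloor\bigr)
\]
is arbitrary Hamiltonian $H$-linked. In particular, $\delta(G)\geq n/2+k$ is sufficient.
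\end{theorem}

The last statement holds because $h+\omega(H)\leq2k-h_2$. If in Remark 1 we let $F^+=F^-$ be the set of vertices of degree at least three, we obtain a graph. It shows that Theorem \ref{graphs} is exact when $n>70kh_2$, provided that $\omega(H)\geq1$ or $n-h$ is even.

Wang \cite{Wang} conjectured that the following statement holds for all $n$ and all $n_j\geq4$. By \cite[Remark 3]{CWY}, cycles of length four have to be excluded, and the case $n\geq C_0(k)$ is proved in \cite{CWY}. Theorem \ref{graphs}, applied to a matching, gives a linear range.

\begin{corollary}
Let $G$ be a graph of order $n\geq Ck$ with $\delta(G)\geq n/2+k$, and let $n=n_1+\cdots+n_k$ with all $n_j\geq5$. For any $k$ independent edges of $G$ there are $k$ disjoint cycles such that the $j$th cycle has length $n_j$ and contains the $j$th edge.
\end{corollary}

Applying Theorem \ref{general} to a directed cycle and to $k$ disjoint loops gives the following.

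\begin{corollary}
Let $D$ be a digraph of order $n\geq Ck$ with $\delta^0(D)\geq(n+k)/2$, and let $v_1,\ldots,v_k$ be distinct vertices. Let $n=n_1+\cdots+n_k$, where all $n_j\geq4$ and $\max_jn_j\geq65k$. Then $D$ contains
\begin{itemize}
\item[(i)] a Hamiltonian cycle on which the segment from $v_j$ to $v_{j+1}$ has length $n_j$ for each $j$, where $v_{k+1}=v_1$;
\item[(ii)] $k$ disjoint cycles such that the $j$th cycle has length $n_j$ and contains $v_j$.
\end{itemize}
\end{corollary}

The condition on $\max_jn_j$ is automatic for $n\geq65k^2$. Both conclusions were obtained in \cite{CWY} from $\delta^0(D)\geq n/2+k$. The bound in (i) is only one more than the threshold in \cite{KOY} for prescribing just the order of the $v_j$. If all $n_j$ are odd, the bound in (ii) equals the bound $\sum_j\lceil n_j/2\rceil$ in El-Zahar's conjecture \cite{El}. For a directed El-Zahar-type theorem with an error term $o(n)$, see Molla and Treglown \cite{MT}.

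\medskip
\noindent\textbf{Organization.} Section 2 fixes the notation and outlines the argument. Section 3 proves Theorems \ref{general} and \ref{graphs} together, with the non-extremal case in Subsection 3.1 and the extremal case in Subsection 3.2. Section 4 states what remains open.

\section{Preparations for Theorems \ref{general} and \ref{graphs}}

\subsection{Definitions and notations}

We write $N^+(v)$ and $N^-(v)$ for the out- and in-neighbourhood of $v$. For vertex sets $X$ and $Y$, which may intersect, $e(X,Y)$ is the number of arcs from $X$ to $Y$. We put $[t]=\{1,\ldots,t\}$. A \emph{letter} is an element $a$ of $\{0,1\}$, and $\bar a=1-a$. We fix absolute constants
\[
0<1/C\ll1/L\ll\nu\ll\gamma\ll\eps\ll\beta\ll\eta\ll1,
\]
each chosen small enough in terms of those to its right.

We call the hypotheses of Theorem \ref{general} the \emph{directed setting}. In the \emph{undirected setting} of Theorem \ref{graphs}, let $D$ arise from $G$ by turning each edge into a $2$-cycle, and put $\kappa=\lfloor70kh_2/n\rfloor$. Orient $H$ so that the in- and out-degree of every vertex differ by at most one. The two definitions of $\omega(H)$ then agree. In both settings put
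\[
N=n-h,\qquad s=\max\{\sigma-1,\lfloor\omega/2\rfloor+\kappa\},\qquad \mu=\lfloor(N-s)/2\rfloor .
\]
Then $0\leq s\leq2k$ and $h\leq2k$, and the degree condition gives
\[
\delta^0(D)\geq n-\mu\geq n/2 .
\]
By reversing all arcs of $D$ and $H$ we may assume that $p+p_2\geq q+q_2$. Then (\ref{formula}) and (\ref{compare}) show that
\begin{equation}\label{dichotomy}
s\geq\omega-1\qquad\text{or}\qquad s\geq2k-p-p_2-1\geq k-1 .
\end{equation}

Fix $f$ and $\mathcal N$, and identify $V(H)$ with $F=f(V(H))$. The vertices of $F$ are \emph{roots}, and the other $N$ vertices are \emph{inner}. Write $e_j=x_jy_j$ and $m_j=n_j-1$, and assume that $m_1\geq\cdots\geq m_k\geq3$. We must partition the inner vertices into the interiors of $k$ paths, where path $j$ runs from $x_j$ to $y_j$ and has $m_j$ inner vertices.

\begin{definition}
A digraph of order $m$ is \emph{$\theta$-stable} if for every vertex $u$ there are at least $(1/2+\theta)m$ vertices $w$ with $|N^+(u)\cup N^+(w)|\geq(1/2+\theta)m$.
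\end{definition}

\subsection{Overview of the proof}

As in \cite{CWY}, we distinguish two cases.

\smallskip
\noindent\textbf{Non-extremal case.} If $D$ is $\eps$-stable, we build the paths of bounded length greedily. We then split the remaining vertices at random, repeatedly, until each path has its own stable part. Recursive random splitting was used for subdivisions by Pavez-Sign\'e \cite{Pavez} and by Wang and Wei \cite{WW1} when the degrees are at least $(1/2+\eps)n$. It works at our degree because stability, as defined above, involves only two vertices at a time and so passes to random subsets of constant size.

\smallskip
\noindent\textbf{Extremal case.} Otherwise $D$ has the four-part structure found in \cite{CWY}. We name the parts $00,01,10,11$, so that almost all arcs from part $ab$ to part $bc$ are present. Paths then correspond to binary words. There are three steps.

\textbf{Step 1.} We record which letters each vertex can take. Where there is too little freedom, the degree condition gives many arcs that violate the pattern, and we use them to create more.

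\textbf{Step 2.} We show that every suitable system of words can be realised in $D$.

\textbf{Step 3.} We construct the words. The parameter $\kappa$ matters when only the parts $00$ and $11$ are large, and $\sigma$ matters when only $01$ and $10$ are large.

\section{Proof of Theorems \ref{general} and \ref{graphs}}

\subsection{Non-extremal case}

\subsubsection{Connecting and partitioning}

\begin{lemma}[Connecting Lemma]\label{connect}
Let $0<\theta<1/2$. If $X$ and $Y$ are sets of at least $(1/2-\theta/4)m$ vertices in a $\theta$-stable digraph of order $m$, then $e(X,Y)\geq\theta^2m^2/8$.
\end{lemma}

\begin{proof}
Suppose not, and let $X'$ be the set of vertices of $X$ with fewer than $\theta m/4$ out-neighbours in $Y$. Then $|X\setminus X'|<\theta m/2$, so $|X'|>(1/2-\theta)m$. All $u,w\in X'$ satisfy $|N^+(u)\cup N^+(w)|<m-|Y|+\theta m/2<(1/2+\theta)m$. So stability fails at any $u\in X'$.
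\end{proof}

Let $U$ be a set of inner vertices and let $J\subseteq[k]$. The pair $(U,J)$ is \emph{$\theta$-good} if $|U|=\sum_{j\in J}m_j$, the digraph $D[U]$ is $(\eps-\theta)$-stable, and each of the sets $N^+(u)$, $N^-(u)$ ($u\in U$) and $N^+(x_j)$, $N^-(y_j)$ ($j\in J$) contains at least $(1/2-\theta)|U|$ vertices of $U$.

We use Hoeffding's inequality \cite{Hoeffding}: a hypergeometric variable with sample size at most $m$ falls below its mean by $t$ or more with probability at most $\exp(-2t^2/m)$.

\begin{lemma}[Partition Lemma]\label{partition}
Suppose that $(U,J)$ is $(\gamma/2)$-good and $m_j\geq L$ for all $j\in J$. Then $U$ has a partition into sets $U_j$ $(j\in J)$ such that each $(U_j,\{j\})$ is $\gamma$-good.
\end{lemma}

\begin{proof}
Consider any $\theta$-good pair $(W,J')$ with $J'\subseteq J$, and a partition of $J'$ into non-empty sets $J_1,J_2$. We first show that $W$ has a partition $W_1,W_2$ such that $(W_i,J_i)$ is $(\theta+|W_i|^{-1/4})$-good for $i=1,2$.

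Choose a partition with the correct sizes uniformly at random. Fix $i$ and let $m=|W_i|$. Say that a set $X\subseteq W$ \emph{fails} if $|X\cap W_i|<m|X|/|W|-m^{3/4}$. Condition on at most two given vertices lying in $W_i$. The number of other vertices of $X$ in $W_i$ is then hypergeometric with mean at least $m|X|/|W|-4$. So $X$ fails with conditional probability at most $e^{-\sqrt m}$.

For $u\in W$, let $\Gamma(u)$ be the set of $w\in W$ for which $N^+(u)\cup N^+(w)$ contains at least $(1/2+\eps-\theta)|W|$ vertices of $W$. The pair $(W_i,J_i)$ is as required if none of the following sets, intersected with $W$, fails:
\[
N^+(u),\ N^-(u),\ \Gamma(u),\ N^+(u)\cup N^+(w)\quad(u,w\in W_i),\qquad N^+(x_j),\ N^-(y_j)\quad(j\in J_i).
\]
The expected number of failures is at most $(m^2+4m)e^{-\sqrt m}$, which is less than $1/2$ as $m\geq L$. So some partition works for both values of $i$.

Now split repeatedly, starting from $(U,J)$, until all index sets are singletons. If some $j\in J'$ has $m_j\geq|W|/3$, take $J_1=\{j\}$. Otherwise choose $J_1$ greedily with $|W|/3\leq|W_1|\leq2|W|/3$. Either way, a part that has to be split again has at most $2/3$ of the size of its parent. So the total error accumulated by any final part is at most $L^{-1/4}\bigl(1+\sum_{t\geq0}(2/3)^{t/4}\bigr)\leq\gamma/2$.
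\end{proof}

\subsubsection{Path-covering}

A digraph of order $m$ is a \emph{robust $(\nu,\tau)$-outexpander} if, for every vertex set $X$ with $\tau m<|X|<(1-\tau)m$, at least $|X|+\nu m$ vertices have at least $\nu m$ in-neighbours in $X$. We use the following theorem of K\"uhn, Osthus and Treglown in the same way as \cite{CWY} does.

\begin{theorem}[\cite{KOT}]\label{expander}
Let $1/m\ll\nu\leq\tau\ll\xi<1$. Every robust $(\nu,\tau)$-outexpander of order $m$ with minimum semi-degree at least $\xi m$ has a Hamiltonian cycle.
\end{theorem}

\begin{lemma}[Path-Covering Lemma]\label{cover}
If $(U,\{j\})$ is $\gamma$-good and $m_j\geq L$, then $D$ has a path from $x_j$ to $y_j$ with interior $U$.
\end{lemma}

\begin{proof}
Add to $D[U]$ a new vertex with out-neighbourhood $N^+(x_j)\cap U$ and in-neighbourhood $N^-(y_j)\cap U$. We need a Hamiltonian cycle in the resulting digraph, whose order is $m=m_j+1$. By Theorem \ref{expander} with $\xi=1/3$, it suffices to show that it is a robust $(\nu,\gamma)$-outexpander.

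Suppose that $X$ violates the definition, and let $Y$ be the set of vertices with fewer than $\nu m$ in-neighbours in $X$. Then $|X|+|Y|>(1-\nu)m$, so $Y\neq\emptyset$. Also $e(X,Y)\leq\nu m^2$, so some vertex of $X$ has at most $\nu m/\gamma$ out-neighbours in $Y$. The degree bounds now give $|X|,|Y|\leq(1/2+2\gamma)m_j$. Hence both sets contain at least $(1/2-3\gamma)m_j$ vertices of $U$. As $D[U]$ is $(\eps/2)$-stable, Lemma \ref{connect} gives $e(X,Y)\geq\eps^2m_j^2/32>\nu m^2$, a contradiction.
\end{proof}

\subsubsection{Completion of the non-extremal case}

Suppose that $D$ is $\eps$-stable. Treat the indices $j$ with $m_j<L$ one at a time. Greedily take a path from $x_j$ through $m_j-2$ unused inner vertices, ending at $u$, say. By Lemma \ref{connect} there is an arc from an unused inner out-neighbour of $u$ to an unused inner in-neighbour of $y_j$, and this completes path $j$. These choices are possible because the roots and the used vertices number at most $(L+2)k\leq\gamma n/2$.

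For the same reason, the remaining inner vertices and the remaining indices form a $(\gamma/2)$-good pair. Lemmas \ref{partition} and \ref{cover} give the other paths.

\subsection{Extremal case}

From now on $D$ is not $\eps$-stable.

\subsubsection{The structure of $D$}

There is a vertex $u$ such that more than $(1/2-\eps)n$ vertices $w$ satisfy $|N^+(u)\cup N^+(w)|<(1/2+\eps)n$. Each such $w$ has fewer than $\eps n$ out-neighbours outside $N^+(u)$, and more than $(1/2-\eps)n$ vertices lie outside $N^+(u)$. So there are sets $O_0$ and $I_1$ of size $\lceil(1/2-\eps)n\rceil$ with $e(O_0,I_1)\leq\eps n^2/2$. Put $O_1=V(D)\setminus O_0$ and $I_0=V(D)\setminus I_1$. Summing the out-degrees over $O_0$ and the in-degrees over $I_1$, we obtain for both letters $a$ that
\begin{equation}\label{structure}
(1/2-\eps)n\leq|O_a|,|I_a|\leq(1/2+\eps)n,\qquad e(O_a,I_a)\geq|O_a||I_a|-\eps n^2 .
\end{equation}
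We use nothing else about these sets, so the two letters play symmetric roles.

An inner vertex $v\in I_a\cap O_b$ is \emph{typical}, with \emph{own type} $ab$, if
\begin{equation}\label{typical}
|O_a\setminus N^-(v)|\leq\sqrt\eps n\qquad\text{and}\qquad|I_b\setminus N^+(v)|\leq\sqrt\eps n .
\end{equation}
Let $T_{ab}$ be the set of these vertices. By (\ref{structure}), all but $5\sqrt\eps n$ vertices of $D$ are typical. Hence $|T_{00}|$ and $|T_{11}|$ differ by at most $12\sqrt\eps n$, and so do $|T_{01}|$ and $|T_{10}|$. We distinguish three cases and declare some types to be \emph{main}.
\begin{itemize}
\item[] \textbf{Case 1.} $\min\{|T_{01}|,|T_{10}|\}<\beta n$. The main types are $00$ and $11$.
\item[] \textbf{Case 2.} $\min\{|T_{00}|,|T_{11}|\}<\beta n$. The main types are $01$ and $10$.
\item[] \textbf{Case 3.} All four sets have size at least $\beta n$. All four types are main.
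\end{itemize}
Put $\chi=1$ in Case 1 and $\chi=0$ otherwise. Let $T$ be the set of typical vertices whose own type is main. Then $|T|\geq(1-3\beta)n$.

Every vertex $v$ has two \emph{ports}. The \emph{$a$-neighbours} of its \emph{out-port} are the vertices of $N^+(v)\cap T\cap I_a$, and those of its \emph{in-port} are the vertices of $N^-(v)\cap T\cap O_a$. If $v\in T_{ab}$, then the \emph{own letter} of its in-port is $a$ and that of its out-port is $b$. A port with own letter $a$ has at least $n/3$ $a$-neighbours.

Put $\eta_v=\eta$ if $v$ is inner and $\eta_v=\eta^2$ if $v$ is a root. A port of $v$ is \emph{$a$-rigid} if it has fewer than $\eta_vn$ $\bar a$-neighbours. It is \emph{flexible} if it is neither $0$-rigid nor $1$-rigid. Since $\delta^0(D)\geq n/2$,
\begin{equation}\label{rigid}
|(T\cap I_a)\setminus N^+(v)|\leq2\eta_vn\quad\text{if the out-port of $v$ is $a$-rigid,}
\end{equation}
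and similarly for in-ports.

There are four \emph{sorts} $(+,a)$ and $(-,a)$, where $+$ refers to out-ports and $-$ to in-ports. For each sort, consider the vertices of $T$ whose corresponding port is flexible and has own letter $a$. \emph{Discard} $\lceil\eps^{1/3}n\rceil$ of them, or all of them if there are fewer. The vertices of $T$ that are not discarded for any sort are \emph{ordinary}. For a main type $ab$, the ordinary vertices of $T_{ab}$ form the \emph{class} $V_{ab}$. In Cases 1 and 2, each class has at least $2n/5$ vertices and at most $4\beta n$ vertices are not ordinary. In Case 3 these bounds are $0.9\beta n$ and $5\eps^{1/3}n$.

We now give each port one or two letters as \emph{options}. A port of an ordinary vertex has its own letter as its only option. Any other port has the single option $a$ if it is $a$-rigid, and both options if it is flexible. For each option $a$ of a port of $v$, some class contains at least $\eta_vn/3$ of its $a$-neighbours. Fix one such class and call it the \emph{target} of the option.

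Path $j$ has two \emph{ends}. Its \emph{tail end} receives the options and targets of the out-port of $x_j$, and its \emph{head end} those of the in-port of $y_j$. Different ends at the same root are separate objects.

Two inner vertices are of the same \emph{kind} if both or neither are ordinary, their in-ports have the same options and targets, and so do their out-ports. The roots form one further kind. There are at most $2\cdot3^4+1<200$ kinds. The kinds are not updated when we add options below.

\subsubsection{Additional options}

We describe everything for a sort $(+,a)$. For $(-,a)$, reverse the arcs and interchange $O$ with $I$ and tails with heads. Let $Z$ be the set of vertices that are inner or belong to $\{x_1,\ldots,x_k\}$, and whose out-port has $a$ as its only option. Let $Z'$ be the set of roots outside $\{x_1,\ldots,x_k\}$ whose out-port is $a$-rigid. The \emph{deficit} of the sort is
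\[
\ell=\bigl(|Z|+\lceil|Z'|/2\rceil+\chi-\mu\bigr)_+ .
\]

\begin{lemma}\label{crossing}
If $\ell>0$, then $\ell\leq6\sqrt\eps n$, and there are a set $K\subseteq Z$, a set $Q\subseteq I_{\bar a}$ and a set $E$ of arcs from $K$ to $Q$ such that
\begin{itemize}
\item[(i)] all vertices of $K$ are of one kind, and each is the tail of fewer than $\eta n$ arcs of $E$;
\item[(ii)] $Q$ lies in one class, $|Q|\geq n/1200$, and each vertex of $Q$ is the head of exactly $\lceil\ell/200\rceil$ arcs of $E$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d$ be the number of vertices discarded for this sort. They lie in $O_a\setminus(Z\cup Z')$, and every typical vertex of $Z$ lies in $O_a$. So $|Z|+|Z'|\leq|O_a|+5\sqrt\eps n-d$. As $\mu\geq n/2-3k$, we get $0<\ell\leq6\sqrt\eps n-d$. In particular $d<\eps^{1/3}n$, so all candidates were discarded. Thus every vertex of $Z$ has an $a$-rigid out-port.

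Let $W$ be a largest class inside $I_{\bar a}$, so that $|W|\geq n/5$. In Case 1 the class $W=V_{\bar a\bar a}$ is disjoint from $Z\cup Z'$, and no vertex is its own in-neighbour. So in every case each $w\in W$ has at least $|Z|+|Z'|+\chi-\mu$ in-neighbours in $Z\cup Z'$. Since $e(Z',W)\leq|Z'|\eta^2n$, at most $2\eta^2n$ vertices of $W$ have more than $|Z'|/2$ in-neighbours in $Z'$. Hence at least $n/6$ vertices of $W$ have at least $\ell$ in-neighbours in $Z$. Each of them has $\lceil\ell/200\rceil$ such in-neighbours of a single kind, and the same kind occurs for at least $n/1200$ of them. This defines $K$, $Q$ and $E$. The bound in (i) follows from rigidity.
\end{proof}

Fix $K,Q,E$ for each sort with positive deficit. Each arc of $E$ joins its \emph{carrier} in $K$ to its \emph{partner} in $Q$. A vertex is \emph{heavy} if, for some sort, it is the carrier of more than $\ell/\eta$ arcs of $E$. Since $|E|\leq\ell n$, there are at most $4\eta n$ heavy vertices.

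\begin{lemma}\label{pick}
Consider a sort with deficit $\ell>0$. Let $U_1,U_2,U_3$ be vertex sets such that $|U_1|\leq8\ell$, $|U_2|\leq48\sqrt\eps n$, $|U_3|\leq\eta n$, and $U_2$ has no heavy vertex. Then some arc of $E$ avoids $U_1\cup U_2$ and has a partner that is neither heavy nor in $U_3$.
\end{lemma}

\begin{proof}
At least $n/2000$ vertices of $Q$ are not heavy and lie outside $U_1\cup U_2\cup U_3$. They are the partners of at least $\ell n/(4\cdot10^5)$ arcs of $E$. At most $8\ell\eta n+48\sqrt\eps n\ell/\eta$ arcs of $E$ have their carrier in $U_1\cup U_2$, and this number is smaller.
\end{proof}

Go through the sorts with positive deficit in non-decreasing order of $\ell$, and pick $2\ell$ arcs of $E$ for each. Apply Lemma \ref{pick} each time, with $U_1$ the set of earlier carriers and $U_2$ the set of earlier partners. Then all picked arcs are disjoint and no partner is heavy. Each picked arc of sort $(+,a)$ creates one \emph{additional option} $\bar a$, whose target is the class containing $Q$.
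\begin{itemize}
\item If the carrier is a root, give this option to one tail end at that root, and \emph{reserve} the partner for this end.
\item If the carrier is inner, give this option to its out-port, and forget the partner.
\end{itemize}
In the second situation the arc will be chosen again later, when we know which other vertex its partner has to be joined to.

From now on, an end or a port of an inner vertex is \emph{free} if it has two options, and \emph{fixed to $a$} if $a$ is still its only option. Let $O_a^*$ and $I_a^*$ be the sets of inner vertices whose out-port, respectively in-port, is fixed to $a$. Let $w_a^+$ and $w_a^-$ be the numbers of tail ends and of head ends fixed to $a$. Put
\[
S_{ab}=N-|O_a^*|-|I_b^*|,\qquad w_{ab}=w_a^++w_b^-,\qquad R=w_{00}+w_{11}=w_{01}+w_{10}.
\]
Thus $R\leq2k$ is the number of fixed ends, and $S_{00}+S_{11}$ is the number of free ports of inner vertices. Let $\rho$ be the sum of $|Z'|$ over the four sorts.

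\begin{lemma}[Counting Lemma]\label{count}
For all letters $a$ and $b$ the following hold.
\begin{itemize}
\item[(i)] $|O_a^*|,|I_b^*|\leq N/2$ and $S_{ab}\geq s+2\chi$. If $w_a^+,w_b^-\geq1$, then $S_{ab}\geq s+2$.
\item[(ii)] $S_{ab}\geq w_{ab}+s-\omega+2\chi$.
\item[(iii)] $S_{00}+S_{11}=S_{01}+S_{10}\geq R+2s-\omega+4\chi+\rho/2$.
\item[(iv)] $2|O_a^*|+w_a^+\leq N-s+k-p-p_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the sort $(+,a)$. We have $|Z|+|Z'|/2\leq\mu-\chi+\ell$ and $2\mu\leq N-s$. Let $r=|Z\cap F|$, and note that $r\geq1$ if $w_a^+\geq1$. If $\ell>0$ and $K$ consists of roots, then $r\geq2\ell$, so $|O_a^*|=|Z|-r\leq\mu-\chi-1$. Otherwise $|O_a^*|=|Z|-r-2\ell\leq\mu-\chi-r$. These bounds and their analogues for $I_b^*$ give (i).

Each additional option of this sort lowers $|O_a^*|+w_a^+$ by one. Hence
\[
|O_a^*|+w_a^+=|Z|-2\ell+\sum_{v\in Z\cap F}(d_H^+(v)-1)\leq\mu-\chi-\frac{|Z'|}2+\sum_{v\in Z\cap F}(d_H^+(v)-1).
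\]
The last sum is non-negative, and the four such sums add up to at most $\omega$. Adding the inequalities for $(+,a)$ and $(-,b)$ gives (ii), and adding all four gives (iii). Finally,
\[
2|O_a^*|+w_a^+\leq2|Z|-2\ell+\sum_{v\in Z\cap F}(d_H^+(v)-2)\leq2\mu+\sum_{v\in F}(d_H^+(v)-2)_+ ,
\]
and the last sum equals $k-p-p_2$. This is (iv).
\end{proof}

\subsubsection{Embedding}

A \emph{labelling} chooses one option for each end and for each port of an inner vertex. An inner vertex then has \emph{type} $ab$ if its in-port gets $a$ and its out-port gets $b$. Let $N_{ab}$ be the number of inner vertices of type $ab$, and let $a_j$ and $b_j$ be the labels of the tail end and the head end of path $j$. An inner vertex is \emph{special} if it is not ordinary or if its additional option is chosen. Every other inner vertex has its own type. There are at most $5\beta n$ special vertices, and at most $6\eps^{1/3}n$ in Case 3. In Cases 1 and 2 we have $N_{ab}\geq n/3$ for both main types.

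A \emph{word} for path $j$ is a string of letters $c_0c_1\cdots c_{m_j}$ with $c_0=a_j$ and $c_{m_j}=b_j$. It has one letter for each arc of the path. The two ends occupy the positions $0$ and $m_j+1$ of the path. Each position $i\in[m_j]$ is a \emph{slot}, and its \emph{type} is $c_{i-1}c_i$.

\begin{definition}
A \emph{scheme} consists of a labelling, a word for each path, and an assignment of the special vertices to distinct slots of their types, called \emph{special slots}, such that the following hold.
\begin{itemize}
\item[(S1)] For all $a,b$, exactly $N_{ab}$ slots have type $ab$.
\item[(S2)] On each path, a special slot has distance at least $3$ from every other special slot and from a free end, and distance at least $2$ from a fixed end.
\item[(S3)] If the option chosen for a tail end, or for the out-port of a special vertex, has target $V_{ab}$, then the next slot has type $ab$. The same holds for head ends and in-ports, with the preceding slot.
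\end{itemize}
\end{definition}

\begin{lemma}[Embedding Lemma]\label{embed}
If there is a scheme, then $f$ extends to a Hamiltonian $(\mathcal NH)$-subdivision.
\end{lemma}

\begin{proof}
By (S1), every non-special slot has a main type $ab$. We shall fill it with a vertex of $V_{ab}$. By (\ref{typical}) and (\ref{rigid}) we have the following.
\begin{itemize}
\item[$(*)$] If a non-special slot is next to a filled non-special slot, then all but $\sqrt\eps n$ vertices of its class give the required arc between the two. If it is next to a fixed end, then all but $2\eta^2n$ do.
\end{itemize}
We fill the slots in four rounds. In the first three, we make sure that any two filled consecutive positions are joined by the required arc.

\emph{Round 1.} For every end whose additional option is chosen, put the reserved partner into the adjacent slot. It lies in the right class by (S3). No two of these slots are adjacent, since $m_j\geq3$.

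\emph{Round 2.} Go through the inner vertices $v$ whose additional option is chosen, in non-decreasing order of the deficit of the sort that created the option. Suppose that the option belongs to the out-port of $v$, the other case being symmetric. Let $i$ be the slot after the slot of $v$. By (S2), slot $i$ is empty and is followed by a non-special slot or a fixed end. Apply Lemma \ref{pick}, where $U_1$ is the set of carriers found earlier in this round, $U_2$ is the set of partners placed so far, and $U_3$ is the set of vertices excluded from slot $i$ by $(*)$. We obtain an arc with carrier $v'$, and we put its partner into slot $i$. Again the class is right by (S3).

The map $v\mapsto v'$ is injective and preserves kinds. Extend it to a permutation $\pi$ of the inner vertices that preserves kinds. For every special vertex $v$, put $\pi(v)$ into the slot of $v$. The vertices so placed are the carriers $v'$ and the inner vertices that are not ordinary, so none of them was placed as a partner. As $\pi$ preserves each class, the number of unused vertices in $V_{ab}$ equals the number of empty slots of type $ab$. Moreover, every original option of $v$ is an original option of $\pi(v)$, with the same target.

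\emph{Round 3.} Fill greedily the empty slots that are next to a special slot or an end. For a slot next to a special slot, (S3) provides $\eta n/3$ vertices of its class that are joined to the vertex in the special slot as required. On its other side lies a non-special slot or a fixed end, so $(*)$ excludes at most $2\eta^2n$ of them. For a slot next to an end and to no special slot, (S3) provides $\eta^2n/3$ vertices, and $(*)$ excludes at most $\sqrt\eps n$. The first three rounds use at most $16\beta n$ vertices, so there is always a choice. In Case 3 they use at most $19\eps^{1/3}n$ vertices. So in every case each class keeps at least $\beta n/2$ unused vertices.

\emph{Round 4.} We finish with an exchange argument like that of Sauer and Spencer \cite{SS}. Call the slots that are still empty \emph{late}. Both neighbours of a late slot are non-special slots. Fill the late slots with the unused vertices, respecting the classes, so that as few required arcs as possible are missing from $D$. Suppose that one is missing. It is incident with a late slot $i$, holding a vertex $v$. By (\ref{typical}), at most $2\sqrt\eps n$ late slots of the same type hold a vertex that would miss a required arc in slot $i$. By (\ref{typical}) for $v$, there are at most $2\sqrt\eps n$ late slots of this type in which $v$ would miss a required arc. So some late slot of this type, distinct from and not adjacent to $i$, has neither defect. Exchanging the two vertices lowers the number of missing arcs, a contradiction.
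\end{proof}

In two of the cases we only need to control the slots whose type is not main.

\begin{lemma}\label{reduce}
In Cases 1 and 2, suppose that a labelling and words satisfy \textup{(S1)}, and that the slots of non-main types satisfy the distance conditions in \textup{(S2)}. Then there is a scheme.
\end{lemma}

\begin{proof}
All vertices of non-main types are special. Assign them bijectively to the slots of their types. Assign the other special vertices greedily to slots of their types at distance at least $3$ from all ends and all earlier special slots. This is possible since each main type has at least $n/3$ slots, and at most $5(2k+5\beta n)$ are forbidden. Now (S2) holds, and every slot next to an end or a special slot has a main type. A main type is determined by either of its letters, so (S3) holds.
\end{proof}

\subsubsection{Completion of the extremal case}

By Lemma \ref{embed}, it remains to prove the following.

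\begin{lemma}\label{scheme}
In each of Cases 1, 2 and 3 there is a scheme.
\end{lemma}

\begin{proof}[Proof in Case 1]
By the symmetry of the letters, assume that $S:=S_{10}\geq S_{01}$. Put $B=S-\lfloor R/2\rfloor$ and $M(i)=\sum_{j\leq\min\{i,k\}}m_j$. Note that $M(i)\geq iN/k$ for $i\leq k$.

\begin{claim}\label{budget}
We have $S_{01}\geq\min\{k,w_{01}\}$, $B\geq2$ and $M(B-1)\geq32R$.
\end{claim}

\begin{proof}
The first inequality follows from (\ref{dichotomy}) and Lemma \ref{count}(i),(ii), as $\chi=1$. Lemma \ref{count}(iii) gives
\begin{equation}\label{B}
B\geq s-\omega/2+2+\rho/4 .
\end{equation}
Since $B$ is an integer, $B\geq s-\lfloor\omega/2\rfloor+2\geq\kappa+2$. In the directed setting this gives $M(B-1)\geq65k-k\geq32R$.

In the undirected setting $D$ is symmetric, and $T\cap I_a=T\cap O_a$ in Case 1. So if one port of a root is rigid, then so is the other. Hence a root of degree one in $H$ whose end is fixed belongs to one of the sets $Z'$. Also $d\leq3(d-2)$ for $d\geq3$. Therefore $R\leq\rho+2h_2+3\omega$. By (\ref{B}) and $s+1\geq\sigma\geq2\omega/3$, we have $\rho+3\omega\leq18(B-1)$. Moreover, $B-1\geq\kappa+1>70kh_2/n$. Thus
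\[
32R\leq32\Bigl(18+\frac n{35k}\Bigr)(B-1)\leq\frac{(B-1)N}k .
\]
As also $32R\leq N$, the claim follows.
\end{proof}

A \emph{run} of a word is a maximal block of equal letters. The \emph{pattern} of the word is obtained by shrinking each run to one letter. The changes of letter in the pattern correspond to the slots of types $01$ and $10$. We choose first the patterns, then the labels of the inner vertices, and finally the lengths of the runs.

\emph{The patterns.} Call $j$ \emph{long} if $n_j\geq15$ and \emph{short} otherwise. Let $1,\ldots,k'$ be the long indices, and let $r_j$ be the number of fixed ends of path $j$. For a letter $t$ to be chosen, give path $j$ a pattern that agrees with its fixed ends, as follows.
\begin{itemize}
\item[(a)] If $j\leq\min\{B,k'\}$, take a shortest pattern containing both letters, and take $10$ if both ends are free. It has at most $r_j/2+1$ changes.
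\item[(b)] If $j$ is short and $r_j\geq1$, take a shortest pattern. It has at most $r_j/2$ changes.
\item[(c)] Otherwise take a shortest pattern containing the letter congruent to $j+t$ modulo $2$. It has one change for each end fixed to the other letter.
\end{itemize}
Averaged over the two values of $t$, a pattern in (c) has $r_j/2$ changes. Choose the value giving fewer changes in total. The patterns determine the labels of all ends. Let $z_{01}$ and $z_{10}$ be the total numbers of changes from $0$ to $1$ and from $1$ to $0$. Each pattern has at most one change from $0$ to $1$, and it has one only if its tail end is fixed to $0$ or its head end is fixed to $1$. Hence
\begin{equation}\label{changes}
z_{01}\leq\min\{k,w_{01}\}\leq S_{01},\qquad z_{01}+z_{10}\leq\lfloor R/2\rfloor+B=S_{10}.
\end{equation}

\emph{The labelling.} Exactly $g_{01}=|I_0^*\cap O_1^*|$ inner vertices are forced to have type $01$, and exactly $g_{10}=|I_1^*\cap O_0^*|$ are forced to have type $10$. The number that can take type $01$ is $N-|I_1^*\cup O_0^*|=S_{01}+g_{10}$. Likewise $S_{10}+g_{01}$ can take type $10$. Put
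\[
u=\max\{0,\ g_{01}-z_{01},\ g_{10}-z_{10}\}.
\]
Forced vertices are not ordinary, so $u\leq4\beta n$. We label the inner vertices so that
\[
N_{01}=z_{01}+u,\qquad N_{10}=z_{10}+u .
\]
If $u=g_{01}-z_{01}$, give type $01$ only to the vertices forced to have it, and type $10$ to $z_{10}+u$ vertices including the forced ones. This is possible since $g_{10}\leq z_{10}+u\leq S_{10}+g_{01}$ by (\ref{changes}). The case $u=g_{10}-z_{10}$ is symmetric. If $u=0$, give type $01$ to $z_{01}$ vertices including the forced ones. At least $S_{10}-z_{01}\geq z_{10}$ vertices can still take type $10$, and we choose $z_{10}$ of them including the forced ones. Each remaining inner vertex can take type $00$ or $11$, and we give it such a type.

We now lengthen the patterns by $u$ operations, each of which appends two runs to the pattern of a long index. An operation keeps the last letter and adds one change in each direction. A long index $j$ can receive $\lfloor(n_j-9)/6\rfloor\geq1$ operations without getting more than $n_j/3$ runs, and these numbers add up to more than $u$. Respecting this limit, apply one operation to each $j$ with $B<j\leq\min\{B+u,k'\}$ and distribute the others arbitrarily.

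\emph{The runs.} Require each run to have at least three letters if $j$ is long, and at least two if $j$ is short. A short index with a non-constant pattern has two runs and two fixed ends. So the requirement can be met, and it implies the distance conditions in Lemma \ref{reduce}. The numbers of slots of types $01$ and $10$ are already correct. It remains to obtain exactly $N_{00}$ slots of type $00$.

Put $z=N_{01}+N_{10}\leq S+2u$, and let $P_a$ be the sum of $m_j$ over all $j$ with the constant pattern $a$. The non-constant words have at most $z$ runs of the letter $a$. If these runs are all as short as allowed, then at most $P_a+2z$ slots have type $aa$. Start from such a choice for $a=0$. Repeatedly shorten a run of ones and lengthen a run of zeros in the same word, until we reach such a choice for $a=1$. Each move adds exactly one slot of type $00$. So it suffices to prove that
\begin{equation}\label{goal}
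P_a+2z\leq N_{aa}\qquad\text{for }a=0,1 .
\end{equation}

Let $i=B+u$. If $i\geq k'$, then $P_a\leq13k$, and (\ref{goal}) follows from $z\leq5\beta n$ and $N_{aa}\geq n/3$. Suppose that $i<k'$. Then the first $i$ patterns are non-constant. The indices in (b) contribute at most $13R$ to $P_a$. The indices in (c) that contribute to $P_a$ exceed $i$ and all have the same parity. Since the $m_j$ are non-increasing,
\[
P_a\leq13R+\frac12\Bigl(m_{i+1}+\sum_{j>i}m_j\Bigr)\leq13R+\frac{N-M(i-1)}2 .
\]
By Lemma \ref{count}(i), $N_{aa}\geq|O_a^*|-z=N-S_{a\bar a}-|I_{\bar a}^*|-z\geq N/2-S-z$. So (\ref{goal}) holds if $M(i-1)\geq26R+2S+6z$. By Claim \ref{budget} we have $M(i-1)\geq32R$ and $M(i-1)\geq iN/(2k)\geq192i$. Using $S\leq B+R/2$, we conclude that
\[
26R+2S+6z\leq26R+8S+12u\leq30R+12i\leq\tfrac{15}{16}M(i-1)+\tfrac1{16}M(i-1).
\]
This proves (\ref{goal}), and Lemma \ref{reduce} gives a scheme.
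\end{proof}

For the other two cases, define the \emph{imbalance} of a labelling by
\[
\Delta=N_{10}-N_{01}+\sum_{j=1}^k(b_j-a_j).
\]
An inner vertex of type $ab$ contributes $a-b$ to $\Delta$. In any word for path $j$, the number of slots of type $01$ minus the number of type $10$ is $b_j-a_j$. So if $\Delta=0$, then this difference, summed over all words, is $N_{01}-N_{10}$.

Observe that $\Delta+N+k$ counts the tail ends and inner out-ports labelled $0$, together with the head ends and inner in-ports labelled $1$. So changing one label changes $\Delta$ by one. Writing $\xi_{ab}=w_{ab}-S_{ab}$, we also see that, over all labellings,
\begin{equation}\label{range}
\min\Delta=\xi_{01}-k,\qquad\max\Delta=k-\xi_{10}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{scheme} in Case 2]
Call $j$ \emph{regular} under a labelling if $a_j+m_j\equiv b_j\pmod2$, that is, if path $j$ has an alternating word. Let $J$ be the set of indices $j\geq2$ that have two fixed ends and are not regular. If $j\in J$ and $m_j=3$, then $a_j=b_j$.

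We shall choose distinct inner vertices $v_j$ ($j\in J$), and for each of them a type $00$ or $11$ allowed by its options. If $m_j=3$, this type must be $\bar a_j\bar a_j$. A labelling is then \emph{permitted} if it gives each $v_j$ the chosen type and makes every $j\notin J\cup\{1\}$ regular.

The restrictions for different indices $j\geq2$ concern different ports and ends. Each of them raises the minimum of $\Delta$ by at most one and lowers the maximum by at most one. Indeed, $v_j$ contributes $0$ instead of a value in $\{-1,0,1\}$, and an index with a free end can be made regular by changing at most one label. So by (\ref{range}), over the permitted labellings,
\begin{equation}\label{permitted}
\min\Delta\leq\xi_{01}-1,\qquad\max\Delta\geq1-\xi_{10}.
\end{equation}

\begin{claim}
The vertices $v_j$ and their types can be chosen so that some permitted labelling has $\Delta=0$.
\end{claim}

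\begin{proof}
At least $S_{aa}$ inner vertices can take type $\bar a\bar a$. Since $2s\geq\omega-1$, Lemma \ref{count}(iii) gives
\begin{equation}\label{freeports}
S_{00}+S_{11}\geq R-1 .
\end{equation}
We first arrange that $\min\Delta\leq0\leq\max\Delta$ over the permitted labellings, treating the two alternatives in (\ref{dichotomy}) in turn.

Suppose that $s\geq\omega-1$. By Lemma \ref{count}(ii), $\xi_{ab}\leq1$ for all $a,b$. So by (\ref{permitted}) any valid choice of the $v_j$ will do. By (\ref{freeports}) and symmetry, assume that $S_{00}\geq\lfloor R/2\rfloor\geq|J|$. At most $\lfloor w_{11}/2\rfloor\leq(w_{11}-1)_+\leq S_{11}$ indices require type $00$. Choose their vertices first, and then choose vertices of type $11$ for all other indices in $J$.

Suppose instead that $s\geq2k-p-p_2-1\geq k-1$. By Lemma \ref{count}(i), every $S_{ab}$ is at least $k-1\geq|J|$. So any valid partial choice of the $v_j$ can be completed greedily. If $\xi_{01},\xi_{10}\leq1$, then (\ref{permitted}) suffices. Otherwise assume by symmetry that $\xi:=\xi_{01}\geq2$. Then $w_{01}\geq k+1$. It follows that $\xi_{10}\leq(2k-w_{01})-(k-1)\leq0$, so the maximum is positive. It also follows that $w_0^+,w_1^-\geq1$, so $S_{01}\geq k+1$ and $w_{01}\geq k+1+\xi$. Hence there is a set $J'$ of $\xi-1$ indices $j\geq2$ with tail end fixed to $0$ and head end fixed to $1$. By Lemma \ref{count}(iv), $2|O_0^*|+w_0^+\leq N-k+1$. As $w_1^-\leq k$, we get
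\[
\xi=|O_0^*|+|I_1^*|+w_0^++w_1^--N\leq|I_1^*|-|O_0^*|+1 .
\]
Thus $|I_1^*\setminus O_0^*|\geq|J'|$. Each $j\in J\cap J'$ has $m_j$ even, so we may take $v_j\in I_1^*\setminus O_0^*$ with type $11$. Complete this choice greedily. A vertex of $I_1^*$ never contributes less than $0$ to $\Delta$, and the indices in $J'\setminus J$ impose no restriction. So no index in $J'$ raises the minimum, and $\min\Delta\leq\xi-1-|J'|=0$.

It remains to attain the value $0$. A permitted labelling is made up of independent binary choices. Each free port of an inner vertex other than the $v_j$, and each free end of path $1$, is a choice that changes $\Delta$ by exactly one. Each $j\geq2$ with two free ends is a choice that changes $\Delta$ by zero or two. There is at least one choice that changes $\Delta$ by one: if both ends of path $1$ are fixed, then by (\ref{freeports}) the inner vertices have at least $R-1\geq2|J|+1$ free ports. Hence $\Delta$ takes every integer value between its minimum and its maximum.
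\end{proof}

Fix a permitted labelling with $\Delta=0$. Then
\[
N_{00}+N_{11}=N-N_{01}-N_{10}\equiv\sum_j(m_j+a_j+b_j)\pmod2 ,
\]
so $N_{00}+N_{11}$ has the same parity as the number of irregular indices. If the index $1$ is irregular, there is therefore a further vertex of type $00$ or $11$, which we call $v_1$. The vertices of types $00$ and $11$ other than the $v_j$ can now be split into pairs.

Give each regular index its alternating word. Give each irregular index $j$ a word that alternates except at one slot, which has the type of $v_j$. For $j\in J$ this can be slot $2$ or slot $3$, and it is slot $2$ if $m_j=3$. For $j=1$ we use slot $3$ or slot $4$.

For each of the at most $5\beta n$ pairs, choose ten consecutive slots that avoid the first four slots of their path, with different pairs getting disjoint sets of slots. Complementing the letters $c_i,\ldots,c_{i'-1}$ in an alternating part of a word creates exactly two slots of non-main type, namely $i$ and $i'$. Their types are $c_{i-1}c_{i-1}$ and $c_{i'}c_{i'}$. Taking $i$ to be the third or fourth of the ten slots, and $i'$ the seventh or eighth, we obtain the two types of the pair.

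Now the numbers of slots of types $00$ and $11$ are correct. Since $\Delta=0$, so are the other two numbers. The distance conditions hold because both ends of each $j\in J$ are fixed and $m_1\geq N/k$ is large. Lemma \ref{reduce} gives a scheme.
\end{proof}

\begin{proof}[Proof of Lemma \ref{scheme} in Case 3]
By Lemma \ref{count}(ii), $\xi_{ab}\leq\omega-s\leq\lceil\omega/2\rceil\leq k$. So by (\ref{range}) there is a labelling with $\Delta=0$.

Condition (S3) for the ends prescribes the first two and the last two letters of each word, and these do not overlap as $n_j\geq4$. If $m_j\leq5$, choose the other letters arbitrarily. If $m_j\geq6$, put $c_2=c_{m_j-2}=0$. To a special vertex of type $ab$ whose chosen options have targets $V_{ca}$ and $V_{bd}$, associate the string $0cabd0$. It spans five slots, and we assign the vertex to the middle one. Write these strings into the words with $m_j\geq6$, starting at $c_2$, with consecutive strings sharing a letter $0$. Put at most $\lfloor(m_j-6)/5\rfloor$ of them into word $j$. There is room for all of them, and (S2) and (S3) hold.

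Each word with $m_j\geq6$ now has a gap of $g_j\geq2$ slots between two letters $0$. Let $N'_{ab}$ be $N_{ab}$ minus the number of slots of type $ab$ outside the gaps. At most $5k+30\eps^{1/3}n$ slots lie outside the gaps, so $N'_{ab}\geq\beta n/2$. Since $\Delta=0$ and each gap starts and ends with the same letter, $N'_{01}=N'_{10}$. As $\sum_jg_j=\sum_{a,b}N'_{ab}$, we have $k\leq N'_{01}\leq\sum_j\lfloor g_j/2\rfloor$. So there are integers $t_j$ with $1\leq t_j\leq g_j/2$ and $\sum_jt_j=N'_{01}$.

Give gap $j$ exactly $t_j$ slots of each of the types $01$ and $10$. Both letters occur in the gap, so its other $g_j-2t_j$ slots can be divided between the types $00$ and $11$ in any way. Divide them so that $N'_{00}$ slots in all the gaps together have type $00$. Then (S1) holds.
\end{proof}

Lemmas \ref{embed} and \ref{scheme} settle the extremal case. Together with Subsection 3.1, this proves Theorems \ref{general} and \ref{graphs}. \qed

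\section{Concluding remarks}

Theorem \ref{main} does not give the exact threshold when $Ck\leq n\leq66k^2$ and $k<1.01h$. In this range it determines the threshold up to $O(k^2/n)$. If $H$ is a disjoint union of directed paths and cycles, then Remark 3 and Theorem \ref{main}(i) show that the threshold exceeds $(n+h)/2$ by at least $k^2/(2n)-O(1)$ and by at most $33k^2/n+1$. We have not optimised either constant.

\begin{problem}
Let $H$ be a directed matching or a directed cycle with $k$ arcs, and let $Ck\leq n\leq66k^2$. Determine the minimum semi-degree that forces a digraph of order $n$ to be arbitrary Hamiltonian $H$-linked.
\end{problem}

For undirected $H$ of maximum degree at most two and large $n$ with $n-h$ odd, Theorem \ref{graphs} and Remark 1 leave two consecutive values for the threshold. Finally, our constant $C$ is large, and our method does not reach Wang's conjecture for $5k\leq n<Ck$.

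\begin{thebibliography}{99}

\bibitem{CWY} Y. Cheng, Z. Wang and J. Yan, A Dirac-type theorem for arbitrary Hamiltonian $H$-linked digraphs, arXiv:2401.17475.

\bibitem{Coll} V. Coll, C. Magnant and P. Salehi Nowbandegani, Degree sum and graph linkage with prescribed path lengths, \emph{Discrete Appl. Math.} 257 (2019), 85--94.

\bibitem{El} M. H. El-Zahar, On circuits in graphs, \emph{Discrete Math.} 50 (1984), 227--230.

\bibitem{FJP} M. Ferrara, M. Jacobson and F. Pfender, Degree conditions for $H$-linked digraphs, \emph{Combin. Probab. Comput.} 22 (2013), 684--699.

\bibitem{GKY} R. J. Gould, A. Kostochka and G. Yu, On minimum degree implying that a graph is $H$-linked, \emph{SIAM J. Discrete Math.} 20 (2006), 829--840.

\bibitem{GMN} R. J. Gould, C. Magnant and P. Salehi Nowbandegani, Placing specified vertices at precise locations on a Hamiltonian cycle, \emph{Graphs Combin.} 33 (2017), 369--385.

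\bibitem{Hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{KOT} D. K\"uhn, D. Osthus and A. Treglown, Hamiltonian degree sequences in digraphs, \emph{J. Combin. Theory Ser. B} 100 (2010), 367--380.

\bibitem{KOY} D. K\"uhn, D. Osthus and A. Young, $k$-Ordered Hamilton cycles in digraphs, \emph{J. Combin. Theory Ser. B} 98 (2008), 1165--1180.

\bibitem{MT} T. Molla and A. Treglown, Cycle tilings and $H$-factors in directed graphs, arXiv:2602.13737.

\bibitem{Pavez} M. Pavez-Sign\'e, Spanning subdivisions in Dirac graphs, \emph{Combin. Probab. Comput.} 33 (2024), 121--128.

\bibitem{SS} N. Sauer and J. Spencer, Edge disjoint placement of graphs, \emph{J. Combin. Theory Ser. B} 25 (1978), 295--302.

\bibitem{Wang} H. Wang, Disjoint cycles with prescribed lengths and independent edges in graphs, \emph{J. Korean Math. Soc.} 51 (2014), 919--940.

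\bibitem{WW1} Z. Wang and S. Wei, Nearly balanced spanning subdivisions in dense digraphs, arXiv:2608.14432.

\bibitem{WW2} Z. Wang and S. Wei, Spanning $H$-subdivisions with prescribed path lengths, arXiv:2608.15786.

\bibitem{WWY} Z. Wang, S. Wei and J. Yan, Spanning subdivisions in robustly expanding digraphs, arXiv:2604.27452.

\end{thebibliography}

\end{document}
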